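# Euclidean reachability problems in existential Presburger arithmetic

Claude

*Autonomous unpublished manuscript*

## Abstract

Existential Presburger arithmetic stays decidable when divisibility is added. It was recently shown to become undecidable when one adds a reachability predicate for a subtractive Euclidean algorithm on triples. We settle the case of the ordinary algorithm, on pairs. We show that the existential theory of addition, order, divisibility and the relation "the run from $(a,b)$ visits $(x,y)$" is decidable, although this relation is not existentially definable from the other three. The proof turns a nonstandard solution into an integer one by replacing long runs with four loops. We also determine the finitely generated subgroups of $\mathrm{SL}_2(\mathbb Z)$ whose orbit relation can be added without losing decidability: those of finite index, and those without a hyperbolic element.

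## 1 Introduction

A loop that repeatedly subtracts a fixed but unknown amount from a counter is described by a divisibility constraint. Many reachability questions therefore reduce to existential Presburger arithmetic with divisibility (EPAD), which Bel'tyukov [Bel80] and Lipshitz [Lip78] proved decidable. Examples arise from parametric one-counter automata [HKOW09] and from quadratic word equations with length constraints [LM21].

The subtractive Euclidean algorithm goes one step further. It alternates between two such loops an unbounded number of times, and each loop changes the amount subtracted by the other. It also describes how Nielsen transformations act on lengths in the word equation $XY=YX$.

Higher-dimensional versions of this process have just led to the undecidability of word equations with length constraints. Gambhir [Gam26] uses a system with four counters. Mansutti and Starchak [MS26], who also report an announcement by Li, need only three. They show that multiplication is existentially definable from addition and a reachability predicate for the algorithm that subtracts the least entry of a triple from the other two. Both proofs link several reachability tests by linear constraints in order to isolate the powers of one matrix.

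These results do not cover two counters. The final state of a run on a pair is just a gcd, which EPAD defines. However, the full reachability relation also gives access to intermediate states, and linked tests on it are not independent. To our knowledge, it was open whether such tests can define multiplication.

### 1.1 Contributions

We answer this question and locate the decidability boundary in dimension two.

1. We prove that **EPAD with Euclidean reachability on pairs is decidable** (Theorem 1). This still holds if the matrix of each run must lie in a prescribed coset of a finite-index subgroup of $\mathrm{SL}_2(\mathbb Z)$.
2. We prove that **Euclidean reachability is not definable in EPAD** (Theorem 2). Theorem 1 is thus a proper extension of the Bel'tyukov–Lipshitz theorem.
3. We prove a **dichotomy for finitely generated subgroups** $\Gamma$ of $\mathrm{SL}_2(\mathbb Z)$ (Theorem 3). EPAD with the orbit relation of $\Gamma$ is decidable if and only if $\Gamma$ has finite index or has no hyperbolic element.

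Table 1 gives an overview. For decidability, we start from a solution in a nonstandard model of arithmetic and group the runs that are correlated. We then replace each group by one run whose unbounded part consists of four loops. The resulting system of divisibilities satisfies Lipshitz's local-to-global principle, and so has an integer solution.

### 1.2 Related works

EPAD is in NEXPTIME [LOW15] and is complete for this class [BCP26]. We use Lipshitz's principle in the form given in [DHMP24]. Van den Dries and Wilkie [DW03] determined the universal laws of addition, order and divisibility. Our use of an axiomatized theory is in the same spirit.

Lin and Majumdar [LM21] accelerate Nielsen transformations by divisibility constraints in cases where the counter system is flat. Day and Konefal [DK25] use matrix reachability to decide quadratic word equations in two unknowns with length constraints. Potapov and Semukhin [PS16] decide reachability between two *given* vectors for finitely generated subsemigroups of $\mathrm{SL}_2(\mathbb Z)$. In our problem, there are arbitrarily many tests on unknown vectors, linked by arithmetic constraints.

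The matrix factorization in Lemma 3 is due to Raney [Ran73]. The undecidable half of Theorem 3 uses the idea of tests linked by commuting matrices [Gam26, MS26] and the sparse divisibility lemma of [MS26].

Section 2 defines the problems. Section 3 puts nonstandard solutions in normal form, and Section 4 derives Theorems 1 and 2. Section 5 treats subgroups, and Section 6 lists remaining questions. Proofs that are sketched or omitted in the body are given in full in Appendix B.

## 2 Preliminaries

Vectors are columns. A vector is *positive* if both of its entries are, and its *size* is then $|u|=u_1+u_2$. Inequalities between matrices are entrywise. The monoid $\mathrm{SL}_2(\mathbb N)$ is freely generated by
$$R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\1&1\end{pmatrix},$$
and these two matrices generate $\mathrm{SL}_2(\mathbb Z)$ as a group.

### 2.1 Euclidean reachability

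**Definition 1 (Tails).** A *step* takes a positive integer vector with distinct entries and subtracts the smaller entry from the larger. We call $v$ a *tail* of $u$, and write $u\Rightarrow v$, if zero or more steps lead from $u$ to $v$.

Equivalently, $v$ is positive and $u=Mv$ for some $M\in\mathrm{SL}_2(\mathbb N)$. This matrix is unique, and we denote it by $M(u,v)$. The tails of $u$ are linearly ordered by size, and the last one is $(\delta,\delta)$ with $\delta=\gcd(u)$. A step divides the size by at most $2$.

**Example 1.** The run from $(7,5)$ visits $(2,5)$, $(2,3)$, $(2,1)$ and $(1,1)$. Thus $M((7,5),(2,1))=RL^2$.

**Example 2.** Let $B=\mathrm{diag}(2,1)$. Then $BR=R^2B$ and $BL^2=LB$. So if $M(u,v)$ is a word in $R$ and $L^2$, then $Bu\Rightarrow Bv$. In particular, tests on $u$ and on $Bu$ are correlated.

Fix a homomorphism $\chi$ from $\mathrm{SL}_2(\mathbb Z)$ to a finite group $G$, and let $d=|G|$.

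**Definition 2 (Reachability predicates).** For $\gamma\in G$, the predicate $E_\gamma(u,v)$ holds if $u\Rightarrow v$ and $\chi(M(u,v))=\gamma$.

When $G$ is trivial, this is plain reachability.

### 2.2 Satisfiability problems

For a subgroup $\Gamma$ of $\mathrm{SL}_2(\mathbb Z)$ and $u,v\in\mathbb Z^2$, write $u\sim_\Gamma v$ if $u\in\Gamma v$. We study two problems.

> **Euclidean satisfiability problem ($\mathtt{ESAT}_\chi$)**
> INPUT: A quantifier-free formula over $(\mathbb Z;0,1,+,<,\mid,(E_\gamma)_{\gamma\in G})$.
> PROBLEM: Decide whether it has an integer solution.

> **Orbit satisfiability problem ($\mathtt{OSAT}_\Gamma$)**
> INPUT: A quantifier-free formula over $(\mathbb Z;0,1,+,<,\mid,\sim_\Gamma)$.
> PROBLEM: Decide whether it has an integer solution.

A *system* is a conjunction of atoms $f=0$, $f>0$, $f\mid g$ and $E_\gamma(u,v)$. Here $f$, $g$ and the entries of $u,v$ are integer affine forms, and each atom $f\mid g$ is accompanied by $f>0$.

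**Lemma 1.** *Every input of $\mathtt{ESAT}_\chi$ is effectively equivalent to a finite disjunction of existentially quantified systems. If the input does not use the $E_\gamma$, neither do the systems.*

## 3 A normal form for nonstandard solutions

### 3.1 The theory

The map $\chi$ is computable, since it is determined by $\chi(L)$ and $\chi(R)$. Fix a $\Sigma_1$ formula defining it. Let $\mathcal T$ be the theory consisting of:

- Peano arithmetic, with integers coded as usual;
- the sentence stating that this formula defines a homomorphism $\mathrm{SL}_2(\mathbb Z)\to G$;
- all true universal sentences of $(\mathbb Z;0,1,+,<,\mid)$.

This theory is sound. It is recursively enumerable because EPAD is decidable.

Let $\mathcal Z$ be the ring of integers of a model of $\mathcal T$, and let $\mathcal Q=\{a/n: a\in\mathcal Z,\ n\in\mathbb N_{>0}\}$. Numbers in $\mathbb Q$, and matrices over $\mathbb Q$, are called *standard*. The facts in Section 2.1 have routine proofs by induction. They therefore hold in $\mathcal Z$, where runs and words may have nonstandard length. Likewise, $\chi(R^q)$ and $\chi(L^q)$ depend only on $q\bmod d$.

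### 3.2 Magnitudes, conditions and edges

For $a,b\in\mathcal Q$, write $a\preceq b$ if $|a|\le n|b|$ for some standard $n$. Let $\prec$ and $\approx$ be the associated strict order and equivalence. The classes of $\approx$ are called *magnitudes*. The magnitude of a positive vector is that of its size, and it is unchanged by a standard number of steps. We write $\langle u\rangle$ for the $\mathbb Q$-span of the entries of $u$.

Let $V$ be a finite-dimensional $\mathbb Q$-subspace of $\mathcal Q$ containing $1$. Its elements have only finitely many magnitudes. An *evaluation* is a linear map $h:V\to\mathbb Q$ with $h(1)=1$.

**Definition 3 (Conditions and edges).** A *condition* is a requirement on $h$ of one of the following two kinds:

- $h(f)>0$, where $f\in V$ is positive;
- $h(f)\ne0$ and $h(g)/h(f)\in\mathbb Z$, where $f,g\in V$, $f>0$ and $g\in\mathcal Zf$. We write this condition as $f\mid g$.

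An *edge* is a pair $u,v\in(V\cap\mathcal Z)^2$ with $u\Rightarrow v$. The evaluation $h$ *respects* it if $h(v)$ is positive and $h(u)=Nh(v)$ for some $N\in\mathrm{SL}_2(\mathbb N)$ with $\chi(N)=\chi(M(u,v))$. An edge is *elementary* if some finite set of conditions forces $h$ to respect it.

If $h$ respects $(u,w)$ and $(w,v)$, then it respects $(u,v)$.

### 3.3 Reduced vectors

**Definition 4 (Reduced vectors).** A positive $u\in(V\cap\mathcal Z)^2$ is *reduced* in the following two cases, each of which comes with a vector $\hat u$.

- *Type I.* The space $\langle u\rangle$ has dimension two, and all its nonzero elements have the same magnitude. We put $\hat u=u$.
- *Type II.* Up to exchanging entries, $u=(A,c)$ with $c\prec A$, and the remainder $\rho\in(0,dc]$ of $A$ modulo $dc$ is not in $V$. We let $\hat u$ be $u$ with $A$ replaced by $\rho$.

The *plane* of $u$ is $\langle\hat u\rangle$, and the magnitude of this plane is that of $\hat u$. An edge $(u,v)$ is *reduced* if $u$ is reduced, $\hat u\Rightarrow v$ and $v\prec\hat u$.

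A plane of type I lies in $V$. A plane of type II meets $V$ exactly in the line $\mathbb Qc$. In both cases, $u\Rightarrow\hat u$ and $\chi(M(u,\hat u))=1$.

**Lemma 2.** *Every edge $(u,v)$ is a concatenation of finitely many elementary edges and at most one reduced edge, whose plane has magnitude at most that of $u$.*

### 3.4 Clusters

Reduced edges with the same plane are correlated, as in Example 2. We describe all of them by a single matrix.

**Definition 5 (Cluster).** A *cluster* consists of:

- a nonempty finite family of reduced vectors $u_k$ with a common plane $P$;
- a vector $z\in\mathcal Z^2$ with $\langle z\rangle=P$, a positive $w\in(V\cap\mathcal Z)^2$ of smaller magnitude than $P$, and $M\in\mathrm{SL}_2(\mathcal Z)$ with $z=Mw$;
- standard nonsingular integer matrices $B_k$ and $T_k\ge0$ with $\hat u_k=B_kz$ and $B_kMT_k^{-1}\in\mathrm{SL}_2(\mathcal Z)$;
- a matrix $S_0\in\mathrm{SL}_2(\mathbb N)$ with $S_0T_k^{-1}\ge0$ for all $k$.

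An evaluation $h$ *realizes* the cluster if $h(w)$ is positive and, for each $k$,
$$h(u_k)=N_kT_kh(w)\quad\text{for some }N_k\in\mathrm{SL}_2(\mathbb N)\text{ with }\chi(N_k)=\chi(B_kMT_k^{-1}).$$

**Lemma 3.** *Let $(u_k,v_k)$ be finitely many reduced edges with the same plane. There is a cluster on the $u_k$ such that $(u_k,T_kw)$ and $(T_kw,v_k)$ are edges, and every evaluation that realizes the cluster respects the edges $(u_k,T_kw)$.*

Applying Lemmas 2 and 3 from the largest magnitude downwards gives the normal form.

**Proposition 1.** *Let $\mathbf n$ be a solution of a system in $\mathcal Z$, and let $V$ be spanned by $1$ and the entries of $\mathbf n$. There are finitely many conditions, and finitely many clusters with distinct planes, with the following property. If $h$ satisfies the conditions and realizes the clusters, then $h(\mathbf n)$ is an integer solution of the system.*

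## 4 Decidability of $\mathtt{ESAT}$

### 4.1 Realizing clusters by four loops

The main step is that clusters with distinct planes impose no further obstruction.

**Proposition 2.** *Given finitely many conditions and finitely many clusters with distinct planes, some evaluation satisfies all the conditions and realizes all the clusters.*

*Sketch of proof.* We extend $V$ by new variables and order it lexicographically. We do so in such a way that each plane gets a basis $(a,b)$ whose lower vector $b$ is proportional to no other divisor. We then connect $(a,b)$ to a standard transform $(x,y)$ of $w$ by four loops:
$$(a,b)\Rightarrow(s,b)\Rightarrow(s,t)\Rightarrow(x,t)\Rightarrow(x,y).$$
Each loop is a divisibility constraint. Since $b$, $s$ and $t$ each serve as a divisor only once, the system is increasing in Lipshitz's sense. Four loops are also enough to simulate $M$ at each prime. The local-to-global principle then gives $h$. ∎

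### 4.2 Decidability and expressiveness

**Theorem 1.** *$\mathtt{ESAT}_\chi$ is decidable for every $\chi$.*

*Proof.* By Lemma 1, it suffices to decide systems. By Propositions 1 and 2, a system that has a solution in some model of $\mathcal T$ has an integer solution. By the completeness theorem, a system without an integer solution is therefore refutable in $\mathcal T$. By soundness, a system with an integer solution is not. The algorithm searches in parallel for a solution and for a refutation. ∎

With the undecidability of Hilbert's tenth problem [Mat70], this answers the question raised in the introduction.

**Corollary 1.** *Multiplication is not existentially definable from addition, order, divisibility and Euclidean reachability on pairs.*

The next result shows that Theorem 1 cannot be obtained by translating reachability into EPAD.

**Theorem 2.** *The set $\{u: u\Rightarrow(2,1)\}$ is not definable in EPAD.*

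*Proof.* Suppose that it is, and take $\chi$ trivial. Let $\mathcal Z$ be a proper elementary extension of the ring $\mathbb Z$. Let $u$ consist of two consecutive nonstandard Fibonacci numbers, ordered so that $u\Rightarrow(2,1)$. By Lemma 1, $u$ extends to a solution $\mathbf n$ of one of the reachability-free systems defining the set. Let $V$ be spanned by $1$ and $\mathbf n$.

The ratio of the entries of $u$ is infinitely close to an irrational number, so $u$ is reduced of type I. Its entries are coprime, so $u=Mw$ for $w=(1,2)$ and some $M\in\mathrm{SL}_2(\mathcal Z)$. This gives a cluster with $z=u$ and $B_1=T_1=S_0=I$.

By Proposition 2, some evaluation $h$ realizes this cluster and maps $\mathbf n$ to an integer solution. Then $h(u)$ has both $(1,2)$ and $(2,1)$ as tails. This is impossible, since they have the same size. ∎

## 5 Decidability and undecidability of $\mathtt{OSAT}$

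A matrix of $\mathrm{SL}_2(\mathbb Z)$ is *hyperbolic* if its trace exceeds $2$ in absolute value.

**Theorem 3.** *Let $\Gamma$ be a finitely generated subgroup of $\mathrm{SL}_2(\mathbb Z)$. Then $\mathtt{OSAT}_\Gamma$ is decidable if and only if $\Gamma$ has finite index or contains no hyperbolic element. In all other cases, multiplication on $\mathbb N$ is existentially definable.*

*Sketch of proof.* The finite-index case reduces to Theorem 1, and the case without hyperbolic elements reduces to EPAD. Otherwise, let $g\in\Gamma$ be hyperbolic. Some arc of the projective line meets each $\Gamma$-orbit in finitely many points. Every rational direction can be moved into this arc by a power of $g$ and one of finitely many integer matrices that commute with $g$. One orbit test for each of these matrices then isolates finitely many $\langle g\rangle$-orbits. Their norms form a sparse set, to which the lemma of [MS26] applies. ∎

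## 6 Conclusion and perspectives

**Table 1.** Existential theories of addition, order and divisibility with an additional predicate.

| Additional predicate | Status |
|---|---|
| None | decidable [Bel80, Lip78] |
| Euclidean reachability on pairs, with coset constraints | **decidable** (Th. 1) |
| Euclidean reachability on triples | undecidable [MS26] |
| $\sim_\Gamma$, for $\Gamma$ of finite index | **decidable** (Th. 3) |
| $\sim_\Gamma$, for $\Gamma$ without hyperbolic elements | decidable, within EPAD (Th. 3) |
| $\sim_\Gamma$, for any other finitely generated $\Gamma$ | **undecidable** (Th. 3) |

The three counters used in [MS26] cannot be reduced to two, even if one allows reachability between arbitrary states. For finitely generated groups in dimension two, undecidability comes exactly from hyperbolic elements in subgroups of infinite index.

Our algorithm gives no complexity upper bound. The problem $\mathtt{ESAT}_\chi$ is NEXPTIME-hard by [BCP26], and its exact complexity remains open. It would also be interesting to classify the regular languages over $\{L,R\}$ to which runs can be restricted without losing decidability.

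## A Recalling the local-to-global principle

We write $\nu_p$ for the $p$-adic valuation. An integer affine form is *primitive* if its coefficients, including the constant, have gcd $1$.

**Theorem 4 ([Lip78]; see [DHMP24, Theorem 4]).** *Let $\Phi$ be a finite set of constraints $f_i\mid g_i$ between integer affine forms in $x_1,\dots,x_n$, with $f_i\neq0$. For primitive $f$, let $\mathcal M_f$ be the smallest $\mathbb Z$-module containing $f$ such that $mf_i\in\mathcal M_f$ implies $mg_i\in\mathcal M_f$, for all $i$ and all $m\in\mathbb Z$. Assume the following.*

1. *If $f$ is primitive with last variable $x_k$, then the forms of $\mathcal M_f$ involving only $x_1,\dots,x_k$ are exactly those of $\mathbb Zf$.*
2. *For every prime $p$, there is an integer point at which $f_i\ne0$ and $\nu_p(f_i)\le\nu_p(g_i)$ for all $i$.*

*Then $\Phi$ has a solution in $\mathbb N^n$.*

We use the following reformulation. Let $W$ be a $\mathbb Q$-space with an ordered basis $\xi_0=1,\xi_1,\dots,\xi_n$. The *level* of a nonzero element is the position of its last nonzero coordinate. The element is *formally positive* if that coordinate is positive. Let $\Phi$ be a finite set of constraints $f\mid g$ with $f,g\in W$ and $f\ne0$. A subspace is *closed* if it contains $g$ whenever it contains $f$, for every such constraint.

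**Lemma 4.** *Assume the following.*

1. *Every divisor $f$ of $\Phi$ lies in a closed subspace whose elements of level at most that of $f$ all belong to $\mathbb Qf$.*
2. *For every prime $p$, there is a linear $h_p:W\to\mathbb Q$, integral on the basis and with $h_p(1)=1$, such that $h_p(f)\neq0$ and $\nu_p(h_p(f))\le\nu_p(h_p(g))$ for all constraints.*

*Then, for any finite set of formally positive elements, some linear $h:W\to\mathbb Q$ with $h(1)=1$ satisfies $\Phi$ and is positive on this set.*

*Proof.* Use the variables $x_i=\xi_i-C\xi_{i-1}$, where $C$ is a large integer, and clear denominators in each constraint. This change of basis preserves levels and integer points.

If a primitive form $f$ is proportional to no divisor, then $\mathcal M_f=\mathbb Zf$. Otherwise, $\mathcal M_f$ lies in the closed subspace given by the first hypothesis. So Theorem 4 applies. Its solution satisfies $h(\xi_i)\ge Ch(\xi_{i-1})$, which gives the required signs if $C$ is large enough. ∎

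## B Proof of results

### B.1 Proof of Lemma 1

Pass to disjunctive normal form and split on the sign of each divisor. For $f>0$, the atom $f\mid g$ fails if and only if $f\mid g-r$ for some $0<r<f$.

The atom $E_\gamma(u,v)$ fails if and only if some entry is nonpositive, or $E_{\gamma'}(u,v)$ holds for some $\gamma'\ne\gamma$, or $u,v$ are positive and $u\not\Rightarrow v$. The positive vectors form a forest with roots $(\delta,\delta)$, in which the children of $w$ are $Lw$ and $Rw$. The tails of a vector are its ancestors. Hence $u\not\Rightarrow v$ holds if and only if one of the following does:

- $u$ and $v$ have different roots;
- $v\Rightarrow u$ and $u\ne v$;
- for some positive $w$, one of $u,v$ has the tail $Lw$ and the other has the tail $Rw$.

Each case has a positive existential definition. ∎

### B.2 Two facts about runs

**Lemma 5.** *Let $u\in\mathcal Z^2$ be positive.*

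*(a) Suppose that $\dim\langle u\rangle=2$ and that $f\in\langle u\rangle$ is positive. After any sufficiently large standard number of steps, $f$ is a nonnegative rational combination of the entries of the current vector.*

*(b) Suppose that $u\Rightarrow v$ and $u\approx v$. Then $M(u,v)=M_1X^q$ with $M_1$ standard and $X\in\{L,R\}$. Moreover, either $\langle u\rangle=\langle v\rangle$, or $\langle u\rangle$ contains an entry of $v$ of smaller magnitude than $v$.*

*Proof.* (a) The entries are independent, so the run does not stop after a standard number of steps. Scale $f$ so that its coefficients are integers. If they are not both nonnegative, then by symmetry they are $(m,-n)$ with $m,n>0$. A step changes them to $(m,m-n)$ or to $(m-n,-n)$, and in the latter case $m>n$ because $f>0$. So either both become nonnegative, or the sum of their absolute values decreases. Nonnegative coefficients remain nonnegative.

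(b) Let $X^q$ be the longest suffix of $M(u,v)$ that is a power of one letter, say $X=R$. If $M_1\ne I$, then $M_1=M_2L$ and $q\ge1$. Both entries of $LR^qv$ are at least $|v|$. The entries of $M_2$ are therefore at most $|u|/|v|$, so they are standard.

It follows that $\langle u\rangle=\langle R^qv\rangle$. If $q$ is standard, this space is $\langle v\rangle$. Otherwise it contains $v_2$, and $qv_2\le|u|$ gives $v_2\prec v$. ∎

### B.3 Proof of Lemma 2

An edge with a standard matrix is elementary, since it suffices to require that $h(v)$ be positive. An edge with matrix $R^q$, for nonstandard $q$, is also elementary. Indeed, let $r=q\bmod d$ and $f=u_1-v_1-rv_2$, and require $v_1>0$, $v_2>0$, $f>0$ and $dv_2\mid f$. The same holds for $L^q$. By Lemma 5(b), every edge with $u\approx v$ is therefore elementary.

We now argue by induction on the magnitude of $u$, and we may assume $v\prec u$. The run from $u$ then has nonstandard length, so $\dim\langle u\rangle=2$. If $u$ is of type I, the edge is reduced.

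Otherwise, $\langle u\rangle$ contains a positive $f\prec u$. By Lemma 5(a), a standard number of steps leads to a vector with an entry $\preceq f$. Up to an elementary edge and symmetry, we may thus assume $u=(A,c)$ with $c\prec A$. Let $\rho\in(0,dc]$ be the remainder of $A$ modulo $dc$. Both $v$ and $(\rho,c)$ are tails of $u$, so there are three cases.

- If $v\Rightarrow(\rho,c)$, then $M(u,v)$ is a power of $R$ and the edge is elementary.
- If $(\rho,c)\Rightarrow v$ and $\rho\in V$, the edge from $u$ to $(\rho,c)$ is elementary. The induction hypothesis applies to the remaining edge.
- If $(\rho,c)\Rightarrow v$ and $\rho\notin V$, we claim that $v\prec c$, so that the edge is reduced. Suppose not. By Lemma 5(b), the space $\langle(\rho,c)\rangle$ either equals $\langle v\rangle$, or is spanned by $c$ and an entry of $v$ of smaller magnitude. In both cases $\rho\in V$, a contradiction. ∎

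### B.4 Proof of Lemma 3

**Raney's factorization.** Take a nonsingular nonnegative integer matrix $B$, and subtract one row from the other for as long as the result stays nonnegative. This gives the unique factorization $B=NT$ in which $N$ is a word in $L,R$ and $T\ge0$ has incomparable rows.

Up to exchanging rows, $T$ has rows $(\alpha,\beta)$ and $(\alpha',\beta')$ with $\alpha>\alpha'$ and $\beta'>\beta$. Then $|\det B|=\alpha\beta'-\alpha'\beta\ge\alpha+\beta'-1$. So the entries of $T$ are at most $|\det B|$. These facts also hold in $\mathcal Z$, where $T$ is standard whenever $\det B$ is.

**Choice of $z$.** The entries of the $\hat u_k$ generate a subgroup of $\mathcal Z$ of rank two. Choose a basis of positive elements and apply Lemma 5(a). This gives a positive $z$ with $\hat u_k=B_kz$, where the $B_k$ are standard nonsingular nonnegative integer matrices.

**Choice of $w$.** For each tail $w$ of $z$, factor $B_kM(z,w)=N_k(w)T_k(w)$. Then $\tau_k(w)=T_k(w)w$ is a tail of $\hat u_k$, and it has the same magnitude as $w$.

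Call $w$ *early* if $\tau_k(w)\Rightarrow v_k$ for all $k$. The vector $z$ is early, because $v_k\prec z$. Being early is definable, so there is a last early tail $w$. We claim that $M(\tau_k(w),v_k)$ is standard for some $k$.

If $w=(\delta,\delta)$, then $\tau_k(w)$ is $\delta$ times a standard vector. Its run has standard length, and the claim follows.

Otherwise, $w=Xw'$ with $X\in\{L,R\}$ and $w'$ not early. Choose $k$ such that $v_k$ comes strictly before $\tau_k(w')$ in the run from $\hat u_k$. By uniqueness of the factorization, $T_k(w)X=N'T_k(w')$ for a standard word $N'$. Thus $\tau_k(w)=N'\tau_k(w')$. Since $v_k$ lies between these two tails, $M(\tau_k(w),v_k)$ is a prefix of $N'$. This proves the claim.

By the claim, $w$ is the image of $v_k$ under a standard invertible matrix. Hence $w\in V^2$ and $w\approx v_k\prec z$. Put $M=M(z,w)$ and $T_k=T_k(w)$. Then $B_kMT_k^{-1}=M(\hat u_k,T_kw)$, which has the same image under $\chi$ as $M(u_k,T_kw)$. This gives the assertions about edges.

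**Choice of $S_0$.** Since $w\prec z$, the word $M$ has nonstandard length. Let $S_0$ be a suffix of $M$ of standard length, long enough that the sum of its entries exceeds the sum of each row of each $T_k$.

The rows of $B_kM$ are independent, and they lie both in the cone spanned by the rows of $S_0$ and in the cone spanned by the rows of $T_k$. So the interiors of these two cones meet. If the first cone were not contained in the second, some row of $T_k$ would be interior to the first. Since $\det S_0=1$, this row would be a combination of the rows of $S_0$ with positive integer coefficients. That contradicts the choice of $S_0$. Hence $S_0T_k^{-1}\ge0$. ∎

### B.5 Proof of Proposition 1

Start with the conditions $1\mid n_i$ for the entries of $\mathbf n$, and with the inequalities and divisibilities of the system. The equations are preserved by linearity. Each atom $E_\gamma(u,v)$ gives an edge, and it is enough that $h$ respect these edges.

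Apply Lemma 2 to all edges, and replace the elementary edges by conditions. Group by plane the reduced edges whose planes have the largest magnitude, and apply Lemma 3 to each group. This produces clusters, together with new edges $(T_kw,v_k)$ of strictly smaller magnitude. Repeat with all remaining edges.

Each round treats a smaller magnitude of $V$ than the previous one. The process therefore stops, and no plane is treated twice. ∎

### B.6 Proof of Proposition 2

We omit the subscript $P$ when one cluster is under consideration. A vector of type II is written $u_k=(A_k,c_k)$, with remainder $\rho_k$. If its entries are in the other order, exchange $R$ and $L$ in the statements about that vector.

**Step 1: new variables.** For a plane $P$ of type II, let $\ell(P)$ be the line $P\cap V$. For each such line $\ell$, let $W_\ell\subseteq\mathcal Q$ be the sum of $V$ and the planes $P$ with $\ell(P)=\ell$. Choose a complement $C_\ell$ of $V$ in $W_\ell$ that is spanned by remainders. The elements of $C_\ell$ have magnitude at most that of $\ell$.

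Form the *external* direct sums
$$V'=V\oplus\bigoplus_\ell C_\ell,\qquad W=V'\oplus\bigoplus_P(\mathbb Qs_P\oplus\mathbb Qt_P),$$
where $s_P,t_P$ are new symbols. Let $e:V'\to\mathcal Q$ be the sum map. It identifies $V\oplus C_\ell$ with $W_\ell$. We accordingly regard the planes as distinct subspaces of $V'$.

**Step 2: finite data.** For each cluster, let $\Delta>0$ be a standard common multiple of the $\det B_k$. Put $D=d\Delta$ and
$$H=\{N\in\mathrm{SL}_2(\mathcal Z): N\equiv I \pmod{D^2}\text{ and }\chi(B_kNB_k^{-1})=1\text{ for all }k\}.$$
The congruence makes $B_kNB_k^{-1}$ integral. Thus $H$ is a definable subgroup of standard finite index.

The set $H\cdot\mathrm{SL}_2(\mathbb Z)$ is a finite union of cosets, so it is definable. It is stable under right multiplication by $L^{\pm1}$ and $R^{\pm1}$. By induction in the model, it is all of $\mathrm{SL}_2(\mathcal Z)$. Hence $HM$ contains a standard matrix.

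Let $H_1\subseteq H$ be a normal subgroup of finite index in $\mathrm{GL}_2(\mathbb Z)$. The matrices $L$, $R$ and the coordinate swap generate the finite quotient as a monoid. So every coset of $H_1$ contains a matrix $NS_0$ with $N\ge0$ in $\mathrm{GL}_2(\mathbb Z)$. Choose one such matrix in each coset, and call the resulting finite set $\mathcal S$. Then:

(P1) Every $S'\in\mathcal S$ satisfies $S'\ge0$ and $S'T_k^{-1}\ge0$ for all $k$. For every $S\in\mathrm{GL}_2(\mathbb Z)$, some $S'\in\mathcal S$ satisfies $SS'\in HM$.

For positive $f\in V$, put $K_f=V\cap\mathcal Qf$. Let $F$ be the finite set consisting of $1$, the divisors in the given conditions, the $c_k$, and the entries of $S'w$ for every cluster and every $S'\in\mathcal S$. Let $Y$ be a finite set of positive elements of $V$ that contains:

- $F$, and the elements that the given conditions require to be positive;
- the entries of all vectors $u_k$ and $w$;
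- a generator of each *line* of the form $P\cap P'$ or $P\cap K_f$, where $P,P'$ are planes of type I and $f\in F$.

**Step 3: the order.** Number the magnitudes of nonzero elements of $V$ from $0$ to $r$. Let $V_j$ be the subspace of elements of magnitude at most $j$, so that $V_0=\mathbb Q$.

For $j\ge1$, fix a positive $c\in V_j\setminus V_{j-1}$. The standard part of $f/c$ defines a linear map $V_j\to\mathbb R$. It vanishes on $V_{j-1}$ and is positive on the elements of $Y$ of magnitude $j$. Approximating it by rationals gives a nonzero linear map $X_j:V_j\to\mathbb Q$ with the same two properties.

Choose an ordered basis of $W$ consisting of $1$ followed by blocks $1,\dots,r$. Block $j$ lists, in this order:

1. $t_P$ and then $s_P$, for each plane $P$ of magnitude $j$;
2. a basis of $C_\ell$, for each line $\ell$ of magnitude $j$;
3. vectors of $V_j$ forming a basis of $\ker X_j$ modulo $V_{j-1}$;
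4. one vector of $V_j$ on which $X_j$ is positive.

Scale the basis vectors in $V'$ by positive integers so that $e$ maps them into $\mathcal Z$. Every element of $Y$ is formally positive. Extend $X_j$ by zero to the spaces $C_\ell$ in block $j$.

**Step 4: the four loops.** Fix a cluster of magnitude $j$. Its plane lies in $V_j$ or in $V_j\oplus C_{\ell(P)}$.

In type I, put $U_k=I$. In type II, put $U_k=R^{m_k}$, where $m_k$ is a standard positive multiple of $d$ with $X_j(\rho_k+m_kc_k)>0$. In both cases $\chi(U_k)=1$, and $X_j$ is positive on both entries of $U_k\hat u_k$.

The lattice generated by the entries of $z$ has a basis $(a,b)$ with $X_j(a)>0$, $X_j(b)=0$ and $b$ formally positive. Write $z=S(a,b)$ with $S\in\mathrm{GL}_2(\mathbb Z)$. The first column of $U_kB_kS$ is positive. Replacing $a$ by $a-nb$ for a large $n$, we obtain
$$U_kB_kS\ge0\quad\text{for all }k.$$

In type I, $b$ has magnitude $j$. In type II, $b\notin\ell(P)$, so $b$ has a nonzero component in $C_{\ell(P)}$ and $P=\ell(P)+\mathbb Qb$. In both cases:

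(P2) The level of $b$ lies in part 2 or 3 of block $j$, and $b$ is proportional to no element of $Y$.

Different clusters have different lines $\mathbb Qb$. For two planes of type I, this follows from (P2) and the choice of $Y$. If one plane has type II, a common $b$ forces the other to have type II with the same $\ell$. The two planes then both equal $\ell+\mathbb Qb$.

Use (P1) to choose $S'\in\mathcal S$ and $N'\in H$ with $SS'=N'M$. Put $(x,y)=S'w$. Then $x,y\in F$, and both have smaller magnitude than $P$. Moreover,
$$(e(a),e(b))=S^{-1}N'^{-1}S\,(x,y),\tag{1}$$
where the matrix lies in $\mathrm{SL}_2(\mathcal Z)$ and is congruent to $I$ modulo $D^2$.

Let $\Phi$ consist of the following constraints on $W$:

- (D1) the given divisibility conditions;
- (D2) $dc_k\mid A_k-\rho_k$, for each vector of type II;
- (D3) for each cluster,
$$Db\mid a-s,\qquad Ds\mid b-t,\qquad Dt\mid s-x,\qquad Dx\mid t-y.$$

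We also require positivity of the elements of $Y$, of each $A_k-\rho_k-m_kc_k$, and of $a-s$, $b-t$, $s-x$, $t-y$ for each cluster. All these elements are formally positive.

Suppose that a linear $h:W\to\mathbb Q$ with $h(1)=1$ meets these requirements. Then it satisfies the given conditions, and $h(a,b)=Nh(x,y)$ with
$$N=R^{Dn_1}L^{Dn_2}R^{Dn_3}L^{Dn_4}$$
for positive integers $n_i$. Therefore $h(U_k\hat u_k)=N_kT_kh(w)$, where
$$N_k=(U_kB_kS)\,N\,(S'T_k^{-1})=U_k\,(B_kSNS^{-1}B_k^{-1})\,(B_kN'B_k^{-1})\,(B_kMT_k^{-1}).$$

The first expression shows that $N_k$ is standard and nonnegative. In the second, all four factors lie in $\mathrm{SL}_2(\mathcal Z)$, so $N_k\in\mathrm{SL}_2(\mathbb N)$. The first three factors have trivial image under $\chi$. For the second factor, this is because it is a product of $d$-th powers of the integer matrices $B_kSX^{\Delta n_i}S^{-1}B_k^{-1}$, with $X\in\{L,R\}$. Hence $\chi(N_k)=\chi(B_kMT_k^{-1})$.

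In type II, (D2) and positivity give $h(u_k)=R^{dn}h(U_k\hat u_k)$ for some $n>0$. So $h$ realizes every cluster. It remains to check the two hypotheses of Lemma 4.

**Step 5: closed subspaces.** Up to scalars, the divisors of $\Phi$ are elements of $F$ and the elements $b,s,t$ of the clusters.

For $b$, $s$ and $t$, take respectively
$$\mathrm{span}(b,\,a-s),\qquad\mathrm{span}(s,\,b-t),\qquad\mathrm{span}(t,\,s-x).$$
In each of these spaces, an element involving the second generator has a nonzero component in $V'$ and a nonzero component on a new symbol. It is therefore not a divisor. By Step 4, the line of the first generator contains the divisor of only one constraint, and the second generator is the dividend of that constraint. So these spaces are closed. In each of them, the second generator has a higher level than the first, as required.

Now let $f\in F$, and define
$$K'_f=\Big\{f'\in V\oplus\bigoplus_{\ell\subseteq K_f}C_\ell\ :\ e(f')\in\mathcal Qf\Big\}.$$
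Then $K'_f\cap V=K_f$. For each cluster, we claim that
$$b\in K'_f\iff P\subseteq K'_f\iff x,y\in K_f.\tag{2}$$

By (1), we have $e(P)\subseteq\mathcal Qf$ if and only if $x,y\in K_f$. In type II, this inclusion implies $\ell(P)\subseteq K_f$. This proves the second equivalence.

For the first, suppose that $b\in K'_f$. In type II, the nonzero $C_{\ell(P)}$-component of $b$ forces $\ell(P)\subseteq K_f$, so $P\subseteq K'_f$. In type I, (P2) and the choice of $Y$ exclude $P\cap K_f=\mathbb Qb$, so $P\subseteq K_f$. This proves (2).

Let $\widetilde K_f$ be the sum of $K'_f$ and the following spaces, one for each cluster:

- $\mathrm{span}(s,t)$, if $x,y\in K_f$;
- $\mathbb Q(t-y)$, if $x\in K_f$ and $y\notin K_f$;
- $0$, otherwise.

The new symbols are independent, so $\widetilde K_f\cap V'=K'_f$. For the same reason, $s$ or $t$ belongs to $\widetilde K_f$ only in the first case.

We check that $\widetilde K_f$ is closed. The constraints (D1) and (D2) are true under $e$, and $c_k\in K_f$ implies $\ell(P)\subseteq K_f$. This handles both families. For (D3), suppose that $b$, $s$ or $t$ lies in $\widetilde K_f$. By (2), all of $a,b,s,t,x,y$ then do. Finally, if $x\in\widetilde K_f$, then $t-y\in\widetilde K_f$ by construction.

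Let $f$ have magnitude $j$, and let $f'\in\widetilde K_f$ have level at most that of $f$. If a cluster contributes to $\widetilde K_f$, then its $x$ lies in $K_f$, so $f\preceq x$. The symbols $s,t$ of that cluster thus lie in a block after $j$. Hence $f'\in K'_f$.

An element of $\mathcal Qf$ of magnitude at most $j$ lies in $\mathbb Qf$. So every line $\ell\subseteq K_f$ other than $\mathbb Qf$ has magnitude greater than $j$. It follows that $f'\in V_j\oplus C_{\mathbb Qf}$, where the second summand is omitted if undefined. On this space, $e$ is injective and takes values $\preceq f$. Since $e(f')\in\mathcal Qf$, we conclude that $f'\in\mathbb Qf$. The first hypothesis of Lemma 4 holds.

**Step 6: solutions at each prime.** By (1), the map $e$ has the following properties in $\mathcal Z$:

- it is integral on the basis of $V'$ and on the $x,y$ of each cluster;
- it is nonzero on $F$ and on each $b$;
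- it satisfies (D1) and (D2);
- for each cluster, the values of $a,b$ and of $x,y$ generate the same ideal $\mathfrak a$, and the values of $a-x$ and $b-y$ lie in $D^2\mathfrak a$.

Membership of $n$ in the ideal generated by $x,y$ is expressed by $\exists m\,(x\mid m\wedge y\mid n-m)$. These properties therefore form an EPAD formula in the values of the basis vectors. Since $\mathcal T$ contains all true universal sentences of this language, the formula has an integer solution. Let $h_0:V'\to\mathbb Q$ be the corresponding map.

Fix a prime $p$. We extend $h_0$ to the symbols $s,t$ of each cluster separately. Write $a,b,x,y$ for their values under $h_0$, divided by their common gcd $\delta$. Both pairs are coprime, and $(a,b)\equiv(x,y)\pmod{D^2}$.

Choose $s\in\{a,\,a+Db\}$ and $t\in\{y,\,y+Dx\}$ of least $p$-adic valuation, preferring $a$ and $y$ in case of a tie. By coprimality, $\nu_p(s)\le\nu_p(D)$ and $\nu_p(t)\le\nu_p(D)$. In particular, $s$ and $t$ are nonzero. The first and last constraints of (D3) hold in $\mathbb Z$. We check the two middle ones at $p$.

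- If $p\nmid D$, then $Ds$ and $Dt$ are units at $p$.
- If $p\mid D$ and $p\nmid x$, then $s=a$ is a unit. We have $D\mid b-t$, which gives the second constraint. We have $D^2\mid s-x$, which gives the third.
- If $p\mid D$ and $p\mid x$, then $t=y$ is a unit. We have $D^2\mid b-t$, which gives the second constraint. We have $D\mid s-x$, which gives the third.

Assigning $\delta s$ and $\delta t$ to the two symbols defines $h_p$. The second hypothesis of Lemma 4 holds, and the proposition follows. ∎

### B.7 Proof of Theorem 3

**Finite index.** Let $\chi$ be the quotient map by a finite-index normal subgroup contained in $\Gamma$. Let $\Sigma$ consist of the four rotations $\sigma$ by multiples of a right angle, together with the matrices $\sigma R^{-1}$.

For every nonzero $u$, there is $\sigma\in\Sigma$ such that $\sigma^{-1}u$ is positive. Hence $E_\gamma(\sigma^{-1}u,(\delta,\delta))$ holds for $\delta=\gcd(u)$ and some $\gamma$. We then have $\Gamma u=\delta\,\Gamma\sigma M(1,1)$ for any $M$ with $\chi(M)=\gamma$, because the kernel of $\chi$ is normal and lies in $\Gamma$.

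The orbit of $u$ is thus determined by $\delta$ and the finite datum $(\sigma,\gamma)$. Treating the zero vector separately, both $\sim_\Gamma$ and its negation are existentially definable from the $E_\gamma$. Theorem 1 applies.

**No hyperbolic element.** A non-elementary Fuchsian group contains a hyperbolic element [Kat92, Chapter 2]. So $\Gamma$ is finite or has a cyclic unipotent subgroup of finite index. After an integral change of basis, $\Gamma$ is a finite union of cosets of $\langle R^n\rangle$ for some $n\ge0$.

The relation $u\in\langle R^n\rangle v$ is defined by $u_2=v_2\wedge nv_2\mid u_1-v_1$. So $\sim_\Gamma$ has a quantifier-free definition in the language of EPAD.

**The remaining case.** We use two known results.

First, a finitely generated Fuchsian group of infinite covolume has a limit set that is a proper closed subset of $\mathbb P^1(\mathbb R)$. The group acts properly discontinuously on the complement of that set [Kat92, Chapter 4; Bea83, Chapters 5 and 10].

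Second, call $\Lambda\subseteq\mathbb N$ *sparse* if $|\Lambda\cap[m,2m]|$ is bounded independently of $m$. Write $x\mid_\Lambda y$ if $x\ge1$ and $y\in x\Lambda$. If $\Lambda$ is infinite and sparse, then multiplication on $\mathbb N$ is existentially definable from addition, order, $\mid$ and $\mid_\Lambda$ [MS26, Lemma 3.2].

Let $\Gamma$ have infinite index, and let $g\in\Gamma$ be hyperbolic. By the first result, there is a nonempty open arc $J$, disjoint from the limit set, that meets every $\Gamma$-orbit in finitely many points.

The eigenvalues $\lambda^{\pm1}$ of $g$, with $|\lambda|>1$, are irrational. So are its two fixed directions, which lie in the limit set. Identify the complement of these directions with $\mathbb R^\times$ by taking the ratio of coordinates in an eigenbasis. Then $g$ acts as multiplication by $\lambda^2$. A nonzero matrix $Q=mI+ng$, with $m,n\in\mathbb Z$, acts as multiplication by
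$$\frac{m+n\lambda}{m+n\lambda^{-1}}.$$

These numbers are dense in $\mathbb R^\times$, and $\mathbb R^\times/\lambda^{2\mathbb Z}$ is compact. Hence there are finitely many such matrices $Q_1=I,\dots,Q_r$ for which the sets $Q_i^{-1}\langle g\rangle J$ cover $\mathbb R^\times$. Put $e_1=(1,0)$ and
$$U=\{u\in\mathbb Z^2: Q_iu\sim_\Gamma Q_ie_1\text{ for all }i\}.$$
Since the $Q_i$ commute with $g$, the set $U$ contains $\langle g\rangle e_1$.

Conversely, let $u\in U$. For some $i$ and $k$, the direction of $Q_ig^ku=g^kQ_iu$ lies in $J$, and this vector belongs to $\Gamma Q_ie_1$. That orbit has finitely many directions in $J$. It has at most two vectors in each direction, because $\Gamma$ preserves the gcd. So $g^ku$ belongs to a finite set independent of $u$. Thus $U$ is contained in finitely many $\langle g\rangle$-orbits of nonzero integer vectors.

For each such vector $v$, both coordinates in the eigenbasis are nonzero. Hence $\|g^kv\|_1$ lies between two positive constant multiples of $|\lambda|^{|k|}$. The set $\Lambda=\{\|u\|_1:u\in U\}$ is therefore infinite and sparse. Finally,
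$$x\mid_\Lambda y\iff x\ge1\ \wedge\ \exists u\,\Big(y=\|u\|_1\ \wedge\ \bigwedge_i Q_iu\sim_\Gamma xQ_ie_1\Big).$$
Indeed, the test for $Q_1=I$ forces $u=xu'$ with $u'$ integral, and the tests then say exactly that $u'\in U$.

By the second result, multiplication on $\mathbb N$ is existentially definable. So $\mathtt{OSAT}_\Gamma$ is undecidable by [Mat70]. ∎
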